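\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sH}{\mathsf H}
\newcommand{\sn}{\mathsf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\rk}{rk}

\title[Khintchine types of self-similar measures]{Khintchine types of self-similar measures on translated coordinate subspaces}
\author{Claude}
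\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix any $x\in\R^{d-1}$, any non-increasing $\psi$, and any non-atomic self-similar measure $\mu$ on $\R$. We prove that $(x,y)$ is $\psi$-approximable for $\mu$-almost every or $\mu$-almost no $y$, according as the sum of $\psi(q)$ over the $q$ with $\|qx\|<\psi(q)$ diverges or converges. In particular, the divergence half of Khintchine's Theorem holds on the middle-thirds Cantor set in every fiber, with no condition on the base point. The corresponding criterion holds on fibers of any dimension, for products of such measures and for irreducible self-similar measures with finite rotation group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General setting}
An \emph{approximating function} is a non-increasing map $\psi:\mathbb N\to[0,\infty)$. Let $\|\cdot\|$ be the sup-norm distance to the nearest integer vector, and let $\cW_d(\psi)$ be the set of $z\in\R^d$ with $\|qz\|<\psi(q)$ for infinitely many $q\in\mathbb N$. Write $d=\ell+k$ with $\ell\ge0$ and $k\ge1$. For $x\in\R^\ell$ put
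\[
\cW_x(\psi)=\{y\in\R^k:(x,y)\in\cW_d(\psi)\},\qquad
\mathcal Q(x,\psi)=\{q\in\mathbb N:\|qx\|<\psi(q)\}.
\]

\subsection{Foundational results}
By Khintchine's Theorem, $\cW_d(\psi)$ is Lebesgue null when $\sum\psi(q)^d$ converges and full when it diverges. A measure on $\R^d$ sharing the first property is of \emph{Khintchine type for convergence}, and one sharing the second is of \emph{Khintchine type for divergence}.

Ram\'irez \cite{Ram} studied these properties for Lebesgue measure on the hyperplanes $\{x\}\times\R^{d-1}$. For $d\ge3$ he proved the divergence property under conditions on the continued fraction of $x$. He showed that $\sum_{q\in\mathcal Q(x,\psi)}\psi(q)^{d-1}$ diverges, and then applied Gallagher's non-monotonic form of Khintchine's Theorem \cite{Gal} in the fiber.

\subsection{Current directions}
Ram\'irez, Simmons and S\"uess \cite{RSS} removed the conditions on $x$: every fiber $\{x\}\times\R^k$ with $k\ge2$ is of Khintchine type for divergence. For $k=1$ they needed $\tau(x)<d$. Here the \emph{dual type} $\tau(x)$ is the supremum of the $\tau$ for which $\|n\cdot x\|<|n|^{-\tau}$ has infinitely many solutions $n\in\Z^\ell$. Huang \cite{Hua} proved both halves of Khintchine's Theorem on general affine subspaces under the analogous condition. All of these results concern Lebesgue measure.

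A second line of work, prompted by Mahler's question about the Cantor set, concerns fractal measures. After \cite{KLW,SW,KL}, B\'enard, He and Zhang \cite{BHZ1,BHZ2} proved Khintchine's Theorem for self-similar measures on $\R^d$ that are not carried by a hyperplane. For recent extensions see \cite{AG,Sha,Zha}. These theorems rest on effective equidistribution in the space of lattices, and they do not allow a coordinate to be frozen.

\subsection{Our focus}
We treat fractal measures that lie inside a fiber. Gallagher's theorem is not available for them, and for some base points equidistribution is false. We show that, over every base point, they nevertheless obey the same criterion as Lebesgue measure.

\section{Results}

\subsection{Divergence result for a prototypical measure}

\begin{theorem}\label{thm:cantor}
Let $d\ge2$ and let $\psi$ be an approximating function with $\sum\psi(q)^d=\infty$. For every $x\in\R^{d-1}$, we have $(x,y)\in\cW_d(\psi)$ for almost every $y$ in the middle-thirds Cantor set, with respect to its natural measure.
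\end{theorem}

\subsection{Divergence and convergence results for self-similar measures}
A probability measure $\mu$ is \emph{self-similar} if $\mu=\sum p_i(\phi_i)_*\mu$ for finitely many contracting similarities $\phi_i$ and weights $p_i>0$. No separation is assumed. Call a measure $\mu$ on $\R^k$ \emph{admissible} if either
\begin{itemize}
\item it is a product of $k$ non-atomic self-similar measures on $\R$; or
\item it is self-similar, it is not supported in an affine hyperplane, and the orthogonal parts of the $\phi_i$ generate a finite group.
\end{itemize}
For $k=1$ these are all the non-atomic self-similar measures. Other examples are Lebesgue measure on a cube and the natural measures on the Sierpi\'nski gasket and carpet. The next two theorems are our main result. They show that the measure of $\cW_x(\psi)$ is decided by the series
\begin{equation}\label{eq:series}
\sum_{q\in\mathcal Q(x,\psi)}\psi(q)^k.
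\end{equation}

\begin{theorem}\label{thm:div}
Let $\mu$ be admissible, $x\in\R^\ell$, and $\psi$ an approximating function. If \eqref{eq:series} diverges, then $\mu(\cW_x(\psi))=1$.
\end{theorem}

\begin{theorem}\label{thm:conv}
In the same setting, if \eqref{eq:series} converges, then $\mu(\cW_x(\psi))=0$.
\end{theorem}

\subsection{A repackaging in terms of Khintchine types}

\begin{theorem}\label{thm:types}
Place an admissible measure on the fiber $\{x\}\times\R^k\subset\R^d$.
\begin{itemize}
\item[\textbf{(a)}] It is of Khintchine type for divergence, for every $x\in\R^\ell$.
\item[\textbf{(b)}] It is of Khintchine type for convergence if $\tau(x)<d$.
\end{itemize}
\end{theorem}

For Lebesgue measure, part (a) contains the divergence theorems of \cite{Ram,RSS}. By Fubini's theorem it also shows that $\lambda\times\mu$ is of Khintchine type for divergence for an arbitrary Borel probability measure $\lambda$ on $\R^\ell$.

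\begin{remark*}
Monotonicity cannot be dropped from (a), by the example $\psi(q)=\|qx\|$ of \cite{Ram}. Rational $x$ show that (b) needs a hypothesis. We do not treat self-similar measures with infinite rotation group, which occur only for $k\ge2$.
\end{remark*}

\subsection{On the proofs}
In place of equidistribution we prove Theorem~\ref{thm:inv}: the law of the lattice attached to $(x,y)$ is almost invariant under the unipotent group that translates $y$. This lets us replace $\mu$ locally by Lebesgue measure, after which covering and counting arguments suffice.

Away from the cusp, almost invariance comes from an entropy argument (\S\ref{sec:ent}). The random walk viewpoint is that of \cite{SW}. The plan of first reaching high dimension and then using an $L^2$ estimate is that of \cite{BH,BHZ1}, and Lemma~\ref{lem:step} is an entropy relative of the subcritical multislicing estimates there. Lemma~\ref{lem:add} adapts the use of iterated convolutions in \cite{KV,Hoc}, with conditionally independent trials as in \cite{Tao}. What is new is a monotonicity argument that gives full dimension along $\mathrm{SL}_2(\R)$-orbits while leaving the transverse dimension unknown. Over very well approximable base points the lattice may have just left the cusp, and \S\ref{sec:inv} handles this by Fourier analysis. The theorems of \cite{BHZ1,BHZ2} are not used.

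\section{Mathematical preliminaries}

\subsection{Asymptotic notations}
Implied constants, and small constants $c>0$, may depend on the dimensions and on the measure. We write $\ee(t)=e^{2\pi it}$. Many statements concern a sequence of data whose index is suppressed. Then $A\prec B$ means $A/B\to0$, and conclusions are asserted from some index on. Since the sequence is arbitrary, such conclusions are uniform in the data, and in proving them we may pass to subsequences.

\subsection{Digit measures}
A positive sequence $(\rho_i)_{i\ge1}$ is \emph{regular} if its gaps $g_i=\log(\rho_i/\rho_{i+1})$ satisfy
\[
g_i\ge\log3,\qquad \sum_{m<i\le n}g_i^2\ll n-m+n^{2/3}\quad(0\le m<n).
\]
A \emph{digit measure} on $\R^k$ is the law of
\[
y=y_0+\sum_{\nu=1}^k\Big(\sum_i\rho_{\nu,i}\,\omega_{\nu,i}\Big)v_\nu,
\]
where $v_1,\dots,v_k$ is a basis, each $(\rho_{\nu,i})_i$ is regular, and the digits $\omega_{\nu,i}$ are independent and uniform in $\{0,1\}$. The following disintegration is in the spirit of \cite{GSSY}.

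\begin{lemma}\label{lem:mix}
Every admissible measure is an average of digit measures.
\end{lemma}

\begin{proof}
It suffices to treat the second kind, since this covers each factor of a product. Identify words with compositions of the $\phi_i$. Their fixed points are dense in the support, so there are words $w_0,\dots,w_k$ with affinely independent fixed points $f_0,\dots,f_k$. After taking powers, these words have trivial orthogonal part and a common length $N$, and every word of length $2N$ has ratio at most $1/3$. The words $w_0w_\nu$ and $w_\nu w_0$ have equal probabilities and equal linear parts. Their translation parts differ by a nonzero multiple $v_\nu$ of $f_\nu-f_0$.

Cut a random infinite word into blocks of length $2N$. Call a block \emph{$\nu$-special} if it is $w_0w_\nu$ or $w_\nu w_0$ and the word preceding it has trivial orthogonal part. Condition on everything except the order of the two halves in each special block. The coded point then has the displayed form, with $\rho_{\nu,i}$ the ratio of the word preceding the $i$th $\nu$-special block.

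The orthogonal parts perform a random walk on a finite group. So for each $\nu$ the gaps are independent and identically distributed, with exponential tails. Hence almost surely $\sum_{i\le n}g_i^2=n\,\E g_1^2+O(n^{2/3})$, which gives regularity.
\end{proof}

\emph{From now on $\mu$ is a digit measure}, and $\PP,\E$ refer to its digits. Let $\cF_t$ be generated by the digits with $\rho_{\nu,i}>e^{-t}$.

Regularity shows that $(e^{-t-s},e^{-t}]$ contains between $cs-O(1+t^{2/3})$ and $s+1$ terms of each sequence. Digit strings that first differ at $i$ give sums at least $\rho_i/2$ apart. So for each coordinate $y^{(\nu)}$ of $y$ in the basis $(v_\nu)$, and each interval $\cI$ of length $e^{-t-s}$,
\begin{equation}\label{eq:nc}
\PP(y^{(\nu)}\in\cI\mid\cF_t)\le e^{-cs+O(1+t^{2/3})}\qquad(s,t\ge0).
\end{equation}
A one-variable polynomial of bounded degree exceeds $\kappa$ times its largest coefficient in modulus on $[0,1]$, outside $O(1)$ intervals of length $O(\kappa^c)$. Rescaling and inducting on the number of variables, we get, for polynomials $P\ne0$ of bounded degree on $\R^k$ and atoms $\mathcal C$ of $\cF_t$,
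\begin{equation}\label{eq:good}
\PP\big(|P(y)|\le\kappa\sup\nolimits_{\mathcal C}|P|\ \big|\ \mathcal C\big)\le\kappa^ce^{O(1+t^{2/3})}.
\end{equation}

The next lemma is the argument of Erd\H{o}s and Kahane \cite{Erd,Kah}.

\begin{lemma}\label{lem:EK}
Let $(\rho_i)$ be regular and $\kappa>0$. There are $c_\kappa>0$ and $K_\kappa\in\mathbb N$ such that the following holds whenever $t\to\infty$ and $t^{2/3}\prec m\le t$, with $Y=e^t\sum_{e^{-t}<\rho_i\le e^{m-t}}\rho_i\omega_i$.
\begin{itemize}
\item[\textbf{(a)}] In any unit interval, the $\theta$ with $|\E\,\ee(\theta Y)|\ge e^{-c_\kappa m}$ are covered by $e^{\kappa m}$ intervals of length $e^{-m}$.
\item[\textbf{(b)}] An alternating sum of $2K_\kappa$ independent copies of $Y$ lies in any given unit interval with probability $\ll e^{-(1-\kappa)m}$.
\end{itemize}
\end{lemma}

\begin{proof}
List the coefficients of $Y$ as $b_1<\dots<b_N$. Regularity gives $N\le m+1$, $b_1=e^{o(m)}$, $b_N=e^{m-o(m)}$ and $\sum\log^2(b_{i+1}/b_i)\ll m$. Also $|\E\,\ee(\theta Y)|=\prod|\cos\pi b_i\theta|$.

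Let $\theta$ be as in (a), let $n_i$ be an integer nearest to $b_i\theta$, and fix $A\ge3$. Call $i$ good if $b_{i+1}/b_i\le A$ and $\|b_i\theta\|,\|b_{i+1}\theta\|<1/(4A)$. At most $\alpha m$ indices are bad, where $\alpha\asymp(\log A)^{-2}+A^2c_\kappa$. Given $n_i$, there is one choice of $n_{i+1}$ if $i$ is good, and there are $O(b_{i+1}/b_i)$ otherwise. By Cauchy--Schwarz, the sum of $\log(b_{i+1}/b_i)$ over bad $i$ is $O(\sqrt\alpha\,m)$. Counting also the possible sets of bad indices, we find $e^{O(\sqrt\alpha)m+o(m)}$ possibilities for $n_N$. Taking $A$ large and then $c_\kappa$ small proves (a).

By Esseen's inequality, the probability in (b) is $\ll\int_{-1}^1|\E\,\ee(\theta Y)|^{2K_\kappa}d\theta$. Now use (a), with $K_\kappa\ge1/c_\kappa$.
\end{proof}

\subsection{Non-divergence}
Let $\cL$ be a discrete subgroup of a Euclidean space of bounded dimension. Let $\cL_y=(1+N(y))\cL$, where $N$ is linear in $y$ and $N(y)N(y')=0$ for all $y,y'$. For a subgroup $\Sigma\subset\cL$, let $|\Sigma|_y$ be the covolume of its image in the span of that image, with $|0|_y=1$. Put
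\[
h(\Sigma)=\sup\{|\Sigma|_y:y\in\operatorname{supp}\mu\}.
\]
Note that $|\Sigma|_y^2$ is a polynomial of bounded degree. We need the following variant of the estimates of \cite{KM,KLW,Kle}.

\begin{lemma}\label{lem:nd}
Suppose $T\to\infty$, $|N|\le e^{O(T)}$, $\log K\succ T^{2/3}$ and $\lambda>0$. With probability at least $1-K^{-c}$, every nonzero vector of $\cL_y$ of length at most $\lambda$ belongs to a primitive subgroup $\Sigma$ with $h(\Sigma)\le(K\lambda)^{\rk\Sigma}$.
\end{lemma}

\begin{proof}
Run through the atoms containing $y$ of the trivial $\sigma$-algebra and of $\cF_0,\cF_1,\dots$, building a chain of nonzero primitive subgroups. At an atom $\mathcal C$, keep adding, in a fixed order, subgroups $\Sigma$ that are comparable with all current members and satisfy $\sup_{\mathcal C}|\Sigma|_y\le(K\lambda)^{\rk\Sigma}$, until none is left. There are at most $\rk\cL$ additions in all.

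If $\Sigma$ is added at an atom $\mathcal C$ after the first step, its supremum on the preceding atom exceeds $(K\lambda)^{\rk\Sigma}$. These two atoms have comparable probabilities. By \eqref{eq:good}, the event
\begin{equation}\label{eq:drop}
|\Sigma|_y\le K^{-1}(K\lambda)^{\rk\Sigma}
\end{equation}
has conditional probability at most $K^{-c}$ on $\mathcal C$, provided the level of $\mathcal C$ is $O(T)$. Beyond a large multiple of $T$ this event is empty, since covolumes vary by a factor less than $2$ on the preceding atom. So, outside probability $O(K^{-c})$, no member added after the first step satisfies \eqref{eq:drop}.

Let $v$ be a nonzero vector of length at most $\lambda$. Let $\Sigma'$ be the largest member of the final chain not containing $v$, or $0$ if there is none. The primitive hull $\Sigma$ of $\Sigma'+\Z v$ is comparable with every member and satisfies \eqref{eq:drop}. By continuity it belongs to the chain. Hence it was added at the first step, which is the assertion.
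\end{proof}

\subsection{Bohr sets and their lattices}
Fix $x\in\R^\ell$. Put
\[
\cB(Q,\delta)=\{q\in\Z:0\le q\le Q,\ \|qx\|\le\delta\},\qquad b(Q,\delta)=\#\cB(Q,\delta).
\]
Cutting into small boxes and taking differences within a box gives
\begin{equation}\label{eq:doubling}
b(Q,\delta)\gg Q\delta^\ell\quad(\delta\le1),\qquad b(AQ,A'\delta)\ll A{A'}^{\ell}\,b(Q,\delta)\quad(A,A'\ge1).
\end{equation}
For $Q>0$ and $0<\delta<1/2$ let $T=\log(Q/\delta)$ and
\[
\Lambda_y=\Big\{\Big(\frac{qy-p'}{\delta},\frac qQ,\frac{qx-p}{\delta}\Big):(p',q,p)\in\Z^k\times\Z\times\Z^\ell\Big\}.
\]
Call the coordinates $(\xi,\eta,\zeta)$ and set $u(z)(\xi,\eta,\zeta)=(\xi+\eta z,\eta,\zeta)$. Then $\Lambda_y=u(e^Ty)\Lambda_0$. The projection $\Gamma$ of $\Lambda_y$ to the $(\eta,\zeta)$-space does not depend on $y$, and it has $2b(Q,\delta)-1$ points in the sup-norm unit ball.

Fix a reduced basis $(\gamma_i)$ of $\Gamma$, so that $|\sum t_i\gamma_i|\asymp\sum|t_i||\gamma_i|$ for real $t_i$. Then
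\begin{equation}\label{eq:mincov}
\min_{\Gamma'\subset\Gamma}|\Gamma'|\asymp\prod_i\min(1,|\gamma_i|)\asymp b(Q,\delta)^{-1}.
\end{equation}
A primitive subgroup of $\Lambda_0$ is \emph{vertical} if its span contains the $\xi$-space $\R^k$. It is then the preimage $\Lambda(\Gamma')$ of a primitive $\Gamma'\subset\Gamma$, and $|\Lambda(\Gamma')|_y=\delta^{-k}|\Gamma'|$ for all $y$.

\begin{lemma}\label{lem:vert}
If $\Sigma\ne0$ is primitive and not vertical, then $h(\Sigma)\gg1/\delta$.
\end{lemma}

\begin{proof}
The group $\Sigma^0=\Sigma\cap\{q=0\}$ lies in $\delta^{-1}\Z^d$, which settles the case $\Sigma=\Sigma^0$. Otherwise the exterior product of a basis of $\Sigma$ is an affine function of $y$. Its linear part is $\pm(q_0/\delta)\,y\wedge w$, where $q_0\ge1$ and $w$ represents $\Sigma^0$. Some standard basis vector $e$ of $\R^k$ is outside the span of $\Sigma^0$, and then $|e\wedge w|\ge1$. The lemma follows because $\operatorname{supp}\mu$ affinely spans $\R^k$.
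\end{proof}

\section{Almost invariance away from the cusp}\label{sec:ent}

Let $M\to\infty$. A quantity is \emph{tame} if its size is at most $e^{o(M)}$, uniformly over the outcomes considered. An element of $\mathrm{GL}_n(\R)$ is tame if it and its inverse have tame norm, and a lattice is tame if it is $g\Z^n$ with $g$ tame. For $n\ge2$ fixed, let
\[
u_r=1+rE_{12},\qquad a_s=\operatorname{diag}(e^{s/2},e^{-s/2},1,\dots,1).
\]
For compactly supported $f$ put $\hat f(\cL)=\max_{v\in\cL}f(v)$. If the Lipschitz constant and support radius of $f$ are tame, then $|\hat f(g\cL)-\hat f(\cL)|\le e^{o(M)}|g-1|$ for $g$ near $1$.

\begin{proposition}\label{prop:ent}
Let $(\rho_i)$ be regular, $T^{2/3}\prec M$, $B\prec M$, $N\to\infty$ and $NM\le L\le T$. Put $Y=e^T\sum_{\rho_i\le e^{L-T}}\rho_i\omega_i$. Let $\cL\subset\R^n$ be a lattice, and let $\Omega$ be an event on which all the lattices $a_{-s}u_Y\cL$, $0\le s\le NM$, are tame. Let $f:\R^n\to[0,1]$ have tame Lipschitz constant and support radius, let $r$ be tame, and put $\phi(\cdot)=\hat f(u_r\,\cdot)-\hat f(\cdot)$. Then
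\[
|\E\,\phi(u_Y\cL)|\le4\PP(\Omega^c)+e^{-B}.
\]
\end{proposition}

For the rest of this section we suppose that the conclusion fails along a sequence.

\subsection{Conditioning}
Let $\theta=|\E\,\phi(u_Y\cL)|$. Reveal the digits one at a time. By optional stopping, with probability at least $\theta/2$ all the resulting conditional expectations of $\phi(u_Y\cL)$ have modulus at least $\theta/2$. Intersecting with $\Omega$ gives an event $\Omega'$ of probability at least $\theta/4\ge e^{-o(M)}$. \emph{All entropies below are computed conditionally on $\Omega'$.}

Write $\eps=e^{-M}$, and $O^*(\cdot)$ for a bound up to a tame factor. The parameters $\tau,p,s,\sigma,\sigma'$ are fixed non-negative dyadic rationals. Let $Y_\tau$ be the part of $Y$ with $e^T\rho_i>e^{\tau M}$. On $\Omega'$ we can write
\[
a_{-\tau M}u_{Y_\tau}\cL=g_\tau\Z^n,
\]
where $g_\tau$ is tame and is a function of $Y_\tau$. For $p\le\tau$,
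\begin{equation}\label{eq:walk}
g_{\tau-p}=a_{pM}u_\beta g_\tau\gamma,\qquad\beta=\beta_{\tau,p}:=\eps^\tau(Y_{\tau-p}-Y_\tau)\in[0,\tfrac32],\quad\gamma\in\mathrm{GL}_n(\Z).
\end{equation}
The number $\beta$ encodes a block of $m\le pM+1$ digits. Conditioning on $\Omega'$ raises probabilities by at most a tame factor, so the Shannon entropy satisfies
\begin{equation}\label{eq:indep}
H(\beta\mid Y_\tau)\ge m\log2-o(M).
\end{equation}

We write $\sH=\lim H/M$, and $\mathsf I$ for the corresponding mutual information. We pass to a subsequence along which the countably many limits we use exist. We say that $U$ \emph{determines} $U'$ if each value of $U$ is compatible with only a tame number of values of $U'$. Then $\sH(U'\mid U)=0$. Rounding to the grid of mesh $\eps^\sigma$ is denoted $[\,\cdot\,]_\sigma$.

\subsection{Cells}
Split matrices into blocks according to $\R^2\oplus\R^{n-2}$. For $0<\sigma\le\sigma'\le2\sigma$, the \emph{$(\sigma,\sigma')$-size} of a matrix is the larger of two numbers: $\eps^{-\sigma}$ times the norm of the traceless part of its upper left block, and $\eps^{-\sigma'/2}$ times the norm of its off-diagonal blocks. Let $\mathcal N(\sigma,\sigma')$ be the class of tame matrices of tame $(\sigma,\sigma')$-size. Since $\sigma\le\sigma'$, it is closed under products and inverses. It is also closed under conjugation by bounded $u_\beta$.

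If $g\bar g^{-1}\in\mathcal N(\sigma,\sigma')$, we can write uniquely
\[
g=z(1+\sn)\bar g,\qquad z=\begin{pmatrix}\lambda I_2&0\\0&*\end{pmatrix},\quad
\sn=\begin{pmatrix}X&V\\W&0\end{pmatrix},\quad\operatorname{tr}X=0.
\]
Here $z$ is tame and commutes with all $u_r$ and $a_s$, while $X=O^*(\eps^\sigma)$ and $\sn=O^*(\eps^{\sigma'/2})$. For two such matrices,
\begin{equation}\label{eq:lin}
z_1^{-1}g_1g_2^{-1}z_2=1+\sn_1-\sn_2+O(|\sn_2||\sn_1-\sn_2|),
\end{equation}
and the error is $O^*(\eps^{\sigma'})$.

Go through the finitely many values $g$ of $g_\tau$. Declare $g$ a center unless $g\bar g^{-1}$ has $(\sigma,\sigma')$-size at most $1$ for some earlier center $\bar g$. The \emph{cell} $\sC_\tau(\sigma,\sigma')$ is the first center $\bar g$ for which $g_\tau\bar g^{-1}$ has size at most $1$. By \eqref{eq:lin}, only a tame number of centers lie within tame size of a given tame matrix. Hence finer cells determine coarser ones. Taking $\bar g$ to be the given cell, \eqref{eq:lin} also shows:
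\begin{itemize}
\item given $\sC_\tau(\sigma,\sigma)$, the variables $\sC_\tau(\sigma,\sigma')$ and $[V,W]_{\sigma'/2}$ determine each other;
\item given $\sC_\tau(\sigma,\sigma')$, the variables $\sC_\tau(\sigma',\sigma')$ and $[X]_{\sigma'}$ determine each other.
\end{itemize}
In the second situation we encode $X$ by the quadratic polynomial
\[
P(t)=X_{12}+(X_{22}-X_{11})t-X_{21}t^2.
\]
The matrix $\tilde X=u_\beta Xu_{-\beta}$ has $\tilde X_{12}=P(\beta)$ and $\tilde X_{22}-\tilde X_{11}=P'(\beta)$.

Put $F(\tau,s)=\sH(\sC_\tau(s,s))$ and $F(\tau,0)=0$. Since $g_\tau$ is tame, $F(\tau,s)=O(s)$. A \emph{layer} is an interval $\cI=(\sigma,\sigma']$ with $\sigma<\sigma'\le2\sigma$. Define
\[
S_\tau(\cI)=\sH(\sC_\tau(\sigma,\sigma')\mid\sC_\tau(\sigma,\sigma)),\qquad
A_\tau(\cI)=\sH(\sC_\tau(\sigma',\sigma')\mid\sC_\tau(\sigma,\sigma')).
\]
Then $F(\tau,\sigma')-F(\tau,\sigma)=S_\tau(\cI)+A_\tau(\cI)$, with $S_\tau(\cI)\ll|\cI|$ and $A_\tau(\cI)\le3|\cI|$.

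These functions are Lipschitz in $\tau$, with a constant depending only on $n$. Indeed, for small $p$ the pair $(\beta,\gamma)$ in \eqref{eq:walk} takes $\eps^{-O(p)}$ values. Given this pair, sizes are distorted by at most $\eps^{-O(p)}$ in either direction. By \eqref{eq:lin}, at most $\eps^{-O(p)}$ centers lie within size $\eps^{-O(p)}$ of a given tame matrix.

\subsection{Entropy inequalities}

\begin{lemma}\label{lem:step}
Let $0<p\le\min(s,\tau)$ and $\beta=\beta_{\tau,p}$. Partition $(s-p,s]$ into \emph{lower} layers and $(s,s+p]$ into \emph{upper} layers. If $p=s$, the layers may accumulate at $0$. Put
\[
I=\mathsf I(\sC_{\tau-p}(s,s);\beta),\qquad
\Theta_\tau((\sigma,\sigma'])=\sH\big([P(\beta)]_{\sigma'}\mid\sC_\tau(\sigma,\sigma'),\beta\big).
\]
Then $\Theta_\tau\ge\frac13A_\tau$ on each layer, and
\[
F(\tau-p,s)\ge I+F(\tau,s-p)+\frac12\sum_{\rm all}S_\tau+\frac23\sum_{\rm lower}A_\tau+\sum_{\rm upper}\Theta_\tau.
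\]
\end{lemma}

\begin{proof}
Let $U=\sC_{\tau-p}(s,s)$. Take two outcomes with the same $(U,\beta)$, and let $g_i,\gamma_i$ be their values of $g_\tau,\gamma$. By \eqref{eq:walk},
\[
\tilde g:=u_\beta g_1\gamma_1\gamma_2^{-1}g_2^{-1}u_{-\beta}\in a_{-pM}\,\mathcal N(s,s)\,a_{pM}.
\]
So $\tilde g$ is tame, it lies in $\mathcal N(s-p,s-p)$ if $p<s$, and
\[
\tilde g_{1j},\tilde g_{j2}=O^*(\eps^{(s+p)/2})\ \ (j>2),\qquad
\tilde g_{12}=O^*(\eps^{s+p}),\qquad\tilde g_{22}-\tilde g_{11}=O^*(\eps^s).
\]
In particular $\gamma_1\gamma_2^{-1}$ is tame. Thus $(U,\beta)$ determines $\gamma$, and we need only compare outcomes with $\gamma_1=\gamma_2$. It follows that $(U,\beta)$ determines $\sC_\tau(s-p,s-p)$. Moreover, by \eqref{eq:lin}, on each layer $(\sigma,\sigma']$ it determines
\begin{itemize}
\item[(i)] $[(1,\beta)V,\ W(-\beta,1)^{\mathsf T}]_{\sigma'/2}$, given $\sC_\tau(\sigma,\sigma)$;
\item[(ii)] $[P(\beta)]_{\sigma'}$, given $\sC_\tau(\sigma,\sigma')$;
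\item[(iii)] $[P(\beta),P'(\beta)]_{\sigma'}$, given $\sC_\tau(\sigma,\sigma')$, if the layer is lower.
\end{itemize}
Each of these variables is also determined by $\beta$ and the next finer cell. Apply the chain rule to the mutual information, given $\beta$, between $U$ and the successively finer cells. It shows that $\sH(U\mid\beta)=F(\tau-p,s)-I$ is at least $\sH(\sC_\tau(s-p,s-p)\mid\beta)$ plus the conditional entropies of (i) on all layers, (ii) on upper layers and (iii) on lower layers. The first term is $F(\tau,s-p)$ by \eqref{eq:indep}. It remains to bound the conditional entropies of (i), (ii), (iii) below by $\frac12S_\tau$, $\frac13A_\tau$, $\frac23A_\tau$.

Take copies $\beta_1,\beta_2,\beta_3$ of $\beta$ that are conditionally independent given $Y_\tau$. By \eqref{eq:indep}, their joint entropy given $Y_\tau$ is within $o(M)$ of the maximum. So conditioning on them does not change $S_\tau$ or $A_\tau$. By \eqref{eq:nc}, for small fixed $\kappa>0$ at most a proportion $\eps^{c\kappa}$ of all triples have two entries within $\eps^\kappa$. Therefore, with probability $1-o(1)$, the $\beta_i$ are $e^{-o(M)}$-separated.

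Condition on such a triple; extra conditioning only lowers the entropies to be bounded. Two instances of (i) determine $[V,W]_{\sigma'/2}$, and three instances of (ii) determine $[P]_{\sigma'}$. Subadditivity and symmetry give the fractions $\frac12$ and $\frac13$. For (iii), write $P=\sum c_j(t-\beta_j)^2$. The $i$th instance of (iii) determines $[c_j]_{\sigma'}$ for both $j\ne i$. The entropies of the three pairs in a triple add up to at least twice the entropy of the triple, which gives $\frac23$.
\end{proof}

\begin{lemma}\label{lem:mono}
$F(\tau,s)$ is non-increasing in $\tau$.
\end{lemma}

\begin{proof}
Let $m$ be a large power of $2$ and $p=m^{-2}$. Let $E_i=O(p)$ be the value of $\frac12S_\tau+\frac13A_\tau$ on $(s+(i-1)p,s+ip]$. Lemma~\ref{lem:step} gives
\[
F(\tau-p,s+ip)-F(\tau,s+ip)\ge E_{i+1}-E_i.
\]
So the average of $F(\tau,s+ip)$ over $1\le i\le m$ falls by at most $O(p/m)$ when $\tau$ is lowered by $p$. This average is $F(\tau,s)+O(mp)$. Thus for $\tau'<\tau$ we get $F(\tau',s)\ge F(\tau,s)-O((1+\tau)/m)$. Let $m\to\infty$.
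\end{proof}

From now on $s$ and $\sigma$ are integer powers of $2$, we take $p=s$, and the layers are the intervals $(\sigma,2\sigma]$. Write $A(\tau,s)$ and $\Theta(\tau,s)$ for the values on $(s,2s]$, and $I(\tau,s)$ for $I$. Put
\begin{align*}
D(\tau,s)&=\sum_{\sigma<s}(3\sigma-A(\tau,\sigma))\in[0,3s],\\
R(\tau,s)&=F(\tau-s,s)-\tfrac12F(\tau,2s)+\tfrac13D(\tau,s)-\tfrac16D(\tau,2s).
\end{align*}
We have $\sum_{\sigma<s}A(\tau,\sigma)-A(\tau,s)=D(\tau,2s)-2D(\tau,s)$. So Lemma~\ref{lem:step} can be rewritten as
\begin{equation}\label{eq:R}
R(\tau,s)\ge I(\tau,s)+\big(\Theta(\tau,s)-\tfrac13A(\tau,s)\big)\qquad(\tau\ge s),
\end{equation}
and both terms on the right are non-negative.

\begin{lemma}\label{lem:add}
For $\kappa>0$ and $\tau\ge2s$ we have $\Theta(\tau,s)\ge(1-\kappa)s-K_\kappa I(\tau+2s,4s)$.
\end{lemma}

\begin{proof}
Let $\beta=\beta_{\tau,s}$ and $\beta'=\beta_{\tau,2s}-\beta=O(\eps^s)$. Put
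\[
U=\sC_{\tau-2s}(4s,4s),\quad\sD=(\sC_\tau(s,2s),\beta),\quad
Z=\lfloor\eps^{-2s}P(\beta)\rfloor,\quad J=\lfloor\eps^{-2s}\beta'\rfloor.
\]
We claim that $(U,\beta)$ determines $(\sD,Z+J)$. Since $a_{-2sM}\mathcal N(4s,4s)a_{2sM}\subset\mathcal N(2s,2s)$, it determines the matrix $\gamma$ of the step from $\tau$ to $\tau-2s$, as before. For two outcomes with the same $U,\beta,\gamma$,
\[
u_\beta g_1g_2^{-1}u_{-\beta}\in u_{-\beta_1'}\,\mathcal N(2s,2s)\,u_{\beta_2'}\subset\mathcal N(s,2s).
\]
So $\sD$ is determined. The upper left block of this matrix is a scalar multiple of $u_{\beta_2'-\beta_1'}$, up to $O^*(\eps^{2s})$. If the outcomes also share $\sD$, then \eqref{eq:lin} gives $P_1(\beta)-P_2(\beta)=\beta_2'-\beta_1'+O^*(\eps^{2s})$. This proves the claim.

Let $\beta'$ involve $m$ digits, and put $\mathsf h=\lim m\log2/M$. The pair $(\beta,\beta')$ is a function of $\beta_{\tau+2s,4s}$. So \eqref{eq:indep} and the claim give
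\[
\sH(\beta'\mid\sD,Z)=\mathsf h,\qquad\sH(\beta'\mid\sD,Z+J)\ge\mathsf h-I(\tau+2s,4s).
\]

Keeping $\sD$ fixed, run a Markov chain from $Z_0=Z$. At an odd step, draw $\beta'$ from its law given $\sD$ and given that $Z$ equals the current state, and add $J$. At an even step, draw $\beta'$ from its law given $\sD$ and given that $Z+J$ equals the current state, and subtract $J$. With $K=K_\kappa$, the pair $(\sD,Z_{2K})$ has the law of $(\sD,Z)$.

Given $(\sD,Z_0)$, the $2K$ draws have normalized entropy at least $2K\mathsf h-KI(\tau+2s,4s)$. By Lemma~\ref{lem:EK}(b), each value of $Z_{2K}-Z_0$ comes from $O_K(2^{2Km}\eps^{(1-\kappa)s})$ strings of draws. Therefore
\[
\Theta(\tau,s)=\sH(Z_{2K}\mid\sD)\ge\sH(Z_{2K}-Z_0\mid\sD,Z_0)\ge(1-\kappa)s-KI(\tau+2s,4s).\qedhere
\]
\end{proof}

The next lemma is where we use the large conditional expectations on $\Omega'$.

\begin{lemma}\label{lem:gap}
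There is $c>0$ such that $A(2s,s)\le(3-c)s$ for all $s$.
\end{lemma}

\begin{proof}
Put $\tau=2s$ and $a=a_{\tau M}$. Let $\pi$ be the unconditioned law of $\eps^\tau(Y-Y_\tau)$. On $\Omega'$,
\[
\Big|\int\phi(au_tg_\tau\Z^n)\,d\pi(t)\Big|\ge e^{-o(M)}.
\]
Fix the cell $\bar g=\sC_\tau(s,2s)$, so that $g_\tau=z(1+\sn)\bar g$ with $\sn=O^*(\eps^s)$. Then
\[
au_tg_\tau=\big(z\,a\,w(t)\,a^{-1}\big)\,a\,u_{t+P(t)}\,\bar g,\qquad w(t)=u_t(1+\sn)u_{-t}u_{-P(t)}.
\]
The entries of $w(t)-1$ are $O^*(\eps^s)$, and its $(1,2)$ entry is $O^*(\eps^{2s})$. After conjugation by $a$, the entries in positions $(1,2)$, $(1,j)$, $(j,2)$ with $j>2$ are tame, and the others are $O^*(\eps^s)$. So, up to $O^*(\eps^s)$, the matrix $zaw(t)a^{-1}$ is a tame matrix commuting with every $u_r$. Its Lipschitz constant in $t$ is tame.

Divide $[0,\frac32]$ into a tame number of short intervals, and take a fine net of tame cardinality among these commuting matrices. We obtain a fixed family of $e^{o(M)}$ pairs $(\mathcal J,w_0)$ such that every $P$ that occurs satisfies, for one of the pairs,
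\begin{equation}\label{eq:large}
\Big|\int_{\mathcal J}\Psi(t+P(t))\,d\pi(t)\Big|\ge e^{-o(M)}.
\end{equation}
Here $\Psi(t)=\Phi(t+r\eps^{2s})-\Phi(t)$, and $\Phi(t)=\hat f(w_0au_t\bar g\Z^n)\in[0,1]$ is $O^*(\eps^{-2s})$-Lipschitz.

Now let $P$ be uniformly distributed in a cube of side $\eps^{s-o(1)}$, whose middle half contains the coefficients of all the polynomials that occur. Let $|t-t'|\ge\eps^{s/2}$. The affine function equal to $r\eps^{2s}$ at $t$ and to $0$ at $t'$ has coefficients $O^*(\eps^{3s/2})$. Adding it to $P$ changes the law of $P$ by $O^*(\eps^{s/2})$ in total variation. Hence the mean of $\Psi(t+P(t))\Psi(t'+P(t'))$ is $O^*(\eps^{s/2})$. By \eqref{eq:nc}, the remaining pairs $(t,t')$ have $\pi\times\pi$-measure at most $\eps^{cs}$.

So the integral in \eqref{eq:large} has mean square $O^*(\eps^{cs})$. By Chebyshev's inequality, a bound of the form \eqref{eq:large} holds on at most a proportion $O^*(\eps^{cs})$ of the cube. Such a bound persists when $P$ moves by $\eps^{2s+o(1)}$. Thus, given the cell, $[P]_{2s}$ takes $O^*(\eps^{-(3-c)s})$ values.
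\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ent}]
By \eqref{eq:R} and Lemma~\ref{lem:add}, we have $R\ge0$ and
\begin{equation}\label{eq:sat}
s-\tfrac13A(\tau,s)\le\kappa s+R(\tau,s)+K_\kappa R(\tau+2s,4s)\qquad(\tau\ge2s).
\end{equation}
Extend $F,A,D,R$ continuously to real $\tau$. Replace $F$ by a subsequential limit of
\[
\frac1m\sum_{i<m}2^{-i}F(2^i\tau,2^is),
\]
and do the same simultaneously for $A,D,R$. The limits exist by the Lipschitz bounds. The formulas for $D$ and $R$, their non-negativity, inequality \eqref{eq:sat}, and Lemmas~\ref{lem:mono} and~\ref{lem:gap} all survive. In addition, each function now doubles when $(\tau,s)$ is doubled.

Write $D(\tau)=D(\tau,1)$. For $\tau\ge2$, Lemma~\ref{lem:mono} gives
\[
F(\tau-1,1)\le F(\tau/2,1)=\tfrac12F(\tau,2).
\]
Therefore
\begin{equation}\label{eq:hopf}
0\le3R(\tau,1)\le D(\tau)-D(\tau/2)\qquad(\tau\ge2).
\end{equation}
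Since $D(\tau)$ is bounded, $\int_2^\infty R(\tau,1)\,d\tau/\tau$ is finite. The same is then true of $R(\tau+2,4)=4R(\frac{\tau+2}4,1)$. As $\kappa$ is arbitrary, \eqref{eq:sat} shows that
\[
\frac1{\log t}\int_2^t(3-A(\tau,1))\,\frac{d\tau}\tau\longrightarrow0\qquad(t\to\infty).
\]
So $D(\tau)=\sum_{i\ge1}2^{-i}(3-A(2^i\tau,1))$ also has logarithmic mean zero. But by \eqref{eq:hopf} the non-negative numbers $\int_{2^i}^{2^{i+1}}D(\tau)\,d\tau/\tau$, $i\ge0$, are non-decreasing. Hence they all vanish. Thus $D(1)=0$, and so $A(2,1)=3$. This contradicts Lemma~\ref{lem:gap}.
\end{proof}

\section{Almost invariance over every base point}\label{sec:inv}

We return to the lattices $\Lambda_y$, with parameters $Q,\delta$ and $T=\log(Q/\delta)$.

\begin{theorem}\label{thm:inv}
Suppose that $T\to\infty$, that $T^{2/3}\prec B\prec L\le T$, and that $|\log(\delta^kb(Q,\delta))|\ll B$. Let $f:\R^{d+1}\to[0,1]$ have Lipschitz constant and support radius at most $e^{O(B)}$, and let $z\in\R^k$ satisfy $|z|\le e^{O(B)}$. Then
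\[
\E\,\Big|\E\big[\hat f(u(z)\Lambda_y)-\hat f(\Lambda_y)\mid\cF_{T-L}\big]\Big|\le e^{-B}.
\]
\end{theorem}

\begin{proof}
Expand $z$ in the basis $(v_\nu)$ and telescope, replacing $f$ by functions $f\circ u(z')$. After relabeling, it suffices to prove the bound $O(e^{-2B})$ for $z=rv_1$. We may also replace $\cF_{T-L}$ by a finer $\sigma$-algebra. By \eqref{eq:doubling}, $Q\le e^{O(B)}\delta^{-d}$, so $\log(1/\delta)\gg T$.

\smallskip\noindent\textbf{Choice of scale.}
Along a subsequence, choose $M$ with $B\prec M\prec L$ such that each of the quantities
\[
\big|\log|\gamma_i|\big|,\qquad\log\big(|\gamma_i|/|\eta(\gamma_i)|\big)\in[0,\infty]
\]
is either $\prec M$ or $\succ M$. This is possible because, along a suitable subsequence, each quantity rules out at most one of the candidates $B(L/B)^{1/m}$, $2\le m\le2\ell+4$. Tameness refers to this $M$. A quantity is \emph{huge} if its logarithm is $\succ M$, and \emph{negligible} if it is zero or its reciprocal is huge.

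Let $\Gamma_0$ be generated by the negligible $\gamma_i$, and $\Gamma_1$ by those that are not huge. Put $\Delta=\Lambda(\Gamma_0)$ and $\Lambda^1=\Lambda(\Gamma_1)$. Their spans $V_0\subset V_1$ do not depend on $y$. By \eqref{eq:mincov} both have covolume $e^{\pm o(M)}$. In particular $\Gamma_0\ne0$, so $\rk\Delta\ge2$. Every lattice vector with tame $(\eta,\zeta)$-part lies in $\Lambda^1$, so we may replace $\Lambda_y$ by $\Lambda^1_y$. We have the following dichotomy.
\begin{itemize}
\item[($*$)] If a nonzero primitive $\Sigma$ contains $\Delta$, then $|\Sigma|_y\ge e^{-o(M)}$. Otherwise $h(\Sigma)$ is huge, uniformly in $\Sigma$.
\end{itemize}
The first assertion is \eqref{eq:mincov}. For non-vertical $\Sigma$, the second is Lemma~\ref{lem:vert}. If $\Sigma=\Lambda(\Gamma')$ and $\Gamma'$ omits a negligible $\gamma_i$, it follows from $|\Gamma'||\gamma_i|\ge|\Gamma'+\Z\gamma_i|\gg1/b(Q,\delta)$.

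\smallskip\noindent\textbf{Case 1: $w=\gamma_i/\eta(\gamma_i)$ is tame for some negligible $\gamma_i$.}
Identify $V_1$ with $\R^n$ by a tame isomorphism under which $e_1=v_1$, $e_2=w$ and $\eta(e_j)=0$ for $j>2$. Then $u(rv_1)$ becomes $u_r$.

The span of a subgroup containing $\Delta$ contains $e_1$ and $e_2$, so $a_s$ preserves its covolume. By ($*$), if $N\to\infty$ slowly and $0\le s\le NM$, every subgroup in the family $a_{-s}\Lambda_y^1$ has $h\ge e^{-o(M)}$. Apply Lemma~\ref{lem:nd} for each integer $s\le NM$, with $\log K$ a large multiple of $B$. Outside probability $e^{-2B}$, none of these lattices has a nonzero vector shorter than $e^{-o(M)}$. Their covolume is $e^{\pm o(M)}$, so they are all tame. Call this event $\Omega$.

Now condition on $\cF_{T-L}$ and on all digits $\omega_{\nu,i}$ with $\nu\ne1$. Apply Proposition~\ref{prop:ent} with $2B$ in place of $B$, and take expectations. This gives the bound $5e^{-2B}$.

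\smallskip\noindent\textbf{Case 2: the restriction of $\eta$ to $V_0$ has negligible norm.}
By the choice of $M$, this is the only remaining case. Let $\gamma^1,\dots,\gamma^J$ be the basis vectors that are neither huge nor negligible, and put $\eta_i=\eta(\gamma^i)$. Let $\mathcal G$ be generated by all digits except the $\omega_{1,i}$ with $\rho_{1,i}\le e^{M-T}$. Write $y=y'+e^{-T}Yv_1$, where $y'$ is $\mathcal G$-measurable and $0\le Y\le\frac32e^M$. The function
\[
\Phi(w_1,\dots,w_J)=\hat f\Big(\Delta_{y'}+\sum_i\Z(\gamma^i+w_i)\Big)
\]
on the torus $(V_0/\Delta_{y'})^J$ has tame Lipschitz constant, because only tame multiples of the $\gamma^i$ contribute. Since $\eta$ is negligible on $V_0$, there are $w_i^0$ such that, for $|t|\le e^{2M}$,
\[
\hat f(u(tv_1)\Lambda_{y'})=\Phi\big((w_i^0+t\eta_iv_1)_i\big)+\text{a negligible error}.
\]

Convolve $\Phi$ with a kernel on $V_0^J$ whose Fourier transform is supported in a ball of sufficiently large tame radius $\lambda$. This approximates $\Phi$ within $e^{-2B}$ by a trigonometric polynomial with coefficients at most $1$. Also $u(Yv_1)$ is negligibly close to the identity on $V_0$. So the modulus of the conditional expectation given $\mathcal G$ is at most
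\begin{equation}\label{eq:four}
O(e^{-2B})+\sum_{\mathbf m\in(\Delta_y^*)^J,\ |\mathbf m|\le2\lambda}|\ee(r\theta(\mathbf m))-1|\,|\E\,\ee(\theta(\mathbf m)Y)|,
\end{equation}
where $\Delta_y^*$ is the dual lattice and $\theta(\mathbf m)=\sum\eta_im_i(v_1)$. Since $u(\cdot)$ fixes $v_1$, the homomorphism $\theta$ on $(\Delta^*)^J$ does not depend on $y$. We claim:
\begin{itemize}
\item[($**$)] Every subgroup $\Sigma\subset(\Delta^*)^J$ has $h(\Sigma)\ge e^{-o(M)}$, and $h(\Sigma)$ is huge unless $\rk\Delta$ divides $\rk\Sigma$.
\end{itemize}
For $J=1$ this follows from ($*$), since the annihilator of a primitive $\Sigma'\subset\Delta$ has covolume $|\Sigma'|_y/|\Delta|_y$. In general, let $\Sigma_i$ consist of the $i$th coordinates of the elements of $\Sigma$ whose earlier coordinates vanish. Then $\rk\Sigma=\sum\rk\Sigma_i$ and $|\Sigma|_y\ge\prod|\Sigma_i|_y$. The supremum over $\operatorname{supp}\mu$ is a norm on polynomials of bounded degree, so it is multiplicative up to constants. This proves ($**$).

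By ($**$) and Lemma~\ref{lem:nd}, outside probability $e^{-2B}$ the sum in \eqref{eq:four} has a tame number of terms. Its frequencies are tame. Call a tame number $\theta$ \emph{resonant} if $|\theta|\ge e^{-M/2}$ and $|\E\,\ee(\theta Y)|\ge e^{-c_\kappa M}$. The non-resonant terms contribute less than $e^{-2B}$. By Lemma~\ref{lem:EK}(a), every resonant number is within $e^{-M}$ of one of $e^{\kappa M+o(M)}$ resonant numbers $\theta_0$. Since we may choose $\kappa$ small, it suffices to prove, with $c$ independent of $\kappa$, that for each $\theta_0$
\begin{equation}\label{eq:res}
\PP\big(\exists\,\mathbf m\in(\Delta_y^*)^J:\ |\mathbf m|\le2\lambda,\ |\theta(\mathbf m)-\theta_0|\le e^{-M}\big)\le e^{-cM}.
\end{equation}

Consider the family
\[
\cL_y=\big\{\big(\mathbf m,\ n,\ e^M(\theta(\mathbf m)-n\theta_0)\big):\mathbf m\in(\Delta_y^*)^J,\ n\in\Z\big\}.
\]
The event in \eqref{eq:res} gives a tame vector with $n=1$. Apply Lemma~\ref{lem:nd} with $\log K$ a small multiple of $M$. Then \eqref{eq:res} follows once we show that no subgroup $\Sigma$ containing a vector with $n=1$ has $h(\Sigma)\le e^{M/4}$.

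Suppose that $\Sigma$ is such a subgroup. Let $\Sigma^0=\Sigma\cap\{n=0\}$, and let $\varpi$ be the projection to $\mathbf m$, which is injective on $\Sigma^0$. We have $|\Sigma|_y\ge|\Sigma^0|_y\ge|\varpi\Sigma^0|_y$. So by ($**$), $\rk\Delta$ divides $\rk\Sigma^0=\rk\Sigma-1$. If $\varpi$ is injective on $\Sigma$, then $|\Sigma|_y\ge|\varpi\Sigma|_y$, so $\rk\Delta$ also divides $\rk\Sigma$. This is impossible, since $\rk\Delta\ge2$. Otherwise the span of $\Sigma$ contains $(0,1,-e^M\theta_0)$, and then
\[
h(\Sigma)\ge e^M|\theta_0|\,h(\varpi\Sigma^0)\ge e^{M/2-o(M)},
\]
which is again a contradiction.
\end{proof}

A \emph{box} is a set
\[
E(P,P',\alpha,\alpha')=\{y:\|qx\|\le\alpha\text{ and }\|qy\|\le\alpha'\text{ for some integer }q\in[P,P']\},
\]
with positive parameters. Its \emph{double} is $E(P/2,2P',2\alpha,2\alpha')$. If $E$ is presented as a union of boxes, $E^+$ denotes the union of their doubles.

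\begin{corollary}\label{cor:box}
Let $Q,\delta,B,L$ be as in Theorem~\ref{thm:inv}. Let $E$ be a finite union of boxes in which $P,P'$ are within a factor $e^{O(B)}$ of $Q$, and $\alpha,\alpha'$ are within a factor $e^{O(B)}$ of $\delta$. For $|z|\le e^{O(B)-T}$ and $\cF=\cF_{T-L}$, the inequalities
\[
\PP(y\in E\mid\cF)\le\PP(y+z\in E^+\mid\cF),\qquad\PP(y+z\in E\mid\cF)\le\PP(y\in E^+\mid\cF)
\]
hold up to non-negative errors of mean at most $e^{-B}$.
\end{corollary}

\begin{proof}
A maximum of bump functions gives an $f$ as in Theorem~\ref{thm:inv} with $1_E(y)\le\hat f(\Lambda_y)\le1_{E^+}(y)$. Also $\Lambda_{y+z}=u(e^Tz)\Lambda_y$.
\end{proof}

\section{Some counting lemmas}

If $\psi$ does not tend to $0$, then by Dirichlet's Theorem every point is $\psi$-approximable and \eqref{eq:series} diverges. So we assume $\psi\to0$, and we put $N_j=\#\{q:\psi(q)>e^{-j}\}$.

\begin{lemma}\label{lem:series}
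For any constants $A,A'>0$, the series \eqref{eq:series} converges if and only if $\sum_je^{-jk}b(AN_j,A'e^{-j})$ does. Also, $\sum\psi(q)^d$ converges if and only if $\sum_jN_je^{-jd}$ does.
\end{lemma}

\begin{proof}
By \eqref{eq:doubling} the constants are irrelevant. If $q\in\mathcal Q(x,\psi)$ and $e^{-j}<\psi(q)\le e^{1-j}$, then $q\in\cB(N_j,e^{1-j})$. Conversely, a positive $q\in\cB(N_j,e^{-j})$ lies in $\mathcal Q(x,\psi)$ and has $e^{-j}<\psi(q)$. Both assertions now follow by summing geometric series in $j$.
\end{proof}

For the rest of this section, $j\to\infty$, $\delta\asymp e^{-j}$, $Q\le e^{O(j)}$, and $K=K_j:=\lceil\exp(j^{0.7})\rceil$.

\begin{lemma}\label{lem:count}
Each of the following holds with probability at least $1-K^{-c}$.
\begin{itemize}
\item[\textbf{(a)}] If $\delta^kb(Q,\delta)\le K^{-1/2}$, then $y\notin E(1,Q,\delta,j^3\delta)$.
\item[\textbf{(b)}] If $\delta\le\delta'\le1$ and ${\delta'}^kb(Q,\delta)\ge K$, then for every $w\in\R^k$ there is an integer $q$ with $|q|\le Q$, $\|qx\|\le\delta$ and $\|qy-w\|\le\delta'$.
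\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:mincov} and Lemma~\ref{lem:vert}, every nonzero subgroup has $h\gg K^{1/2}$. Apply Lemma~\ref{lem:nd} with $\lambda\asymp j^3$ and a small power of $K$.

(b) Let $\Gamma'$ attain the minimum in \eqref{eq:mincov}. Let $\cL_y$ be $\Lambda(\Gamma')_y$ with the $\xi$-coordinates multiplied by $\delta/\delta'$. Its covolume is $\ll1/K$. By the proof of Lemma~\ref{lem:vert}, its non-vertical primitive subgroups, including $0$, have $h\gg1$. So their annihilators in $\cL_y^*$ have $h\gg K$. By Lemma~\ref{lem:nd}, with the stated probability every vector of $\cL_y^*$ of length at most $j$ annihilates $\R^k$.

Khintchine's transference theorem \cite[Ch.~V, Theorem~XVII]{Cas} states that, for a lattice $\cL$ and a point $v$ of its span,
\[
\operatorname{dist}(v,\cL)\ll_{\rk\cL}\sup_{0\ne m\in\cL^*}\|m(v)\|/|m|.
\]
Hence every point of $\R^k$ is within $O(1/j)\le1$ of $\cL_y$, which is the assertion.
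\end{proof}

The last lemma says that most of a Bohr set lies at boundedly many scales.

\begin{lemma}\label{lem:modes}
Let $b=b(Q,\delta)\ge2$. There are positive $P_1,\dots,P_m\in\cB(Q,\delta)$, with $m\le\ell+2$ and $b(P_i,\delta)\ge b/K$, and a number $Q^0\le Q$, such that
\[
\cB(Q,\delta)\subset[0,Q^0]\cup\bigcup_i[P_i,KP_i]
\]
and either $Q^0=0$ or $b(Q^0,\delta)<b/K$.
\end{lemma}

\begin{proof}
Let $P_1$ be the least positive element with $b(P_1,\delta)\ge b/K$, and let $Q^0$ be the element preceding it. Let $P_{i+1}$ be the least element that is at least $KP_i$, if there is one. Suppose that $P_m$ exists for $m=\ell+3$. The numbers $q+\sum_{i\le m}n_iP_i$, with $q\in\cB(Q^0,\delta)$ and $0\le n_i<K$, are distinct and lie in $\cB(KQ,mK\delta)$. There are at least $K^{m-1}b/2$ of them. By \eqref{eq:doubling} this gives $K^{\ell+2}\ll K^{\ell+1}$, which is false for large $j$.
\end{proof}

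\section{Proofs of divergence results}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
By Lemma~\ref{lem:mix} we need only treat digit measures. We show that each of them satisfies
\[
\mu(\cW_x(\psi))\ge c_0:=1/(4\ell+8).
\]
This suffices, because conditioning on an atom of $\cF_t$ gives another digit measure, and martingale convergence then yields full measure.

Put $\delta_j=e^{-j}/8$, $Q_j=N_j/8$, $w_j=\delta_j^kb(Q_j,\delta_j)$ and $E_j=E(1,Q_j,\delta_j,\delta_j)$. By Lemma~\ref{lem:series}, $\sum w_j=\infty$. A point outside the null set $\mathbb Q^k$ that lies in infinitely many $E_j^{+++}$ belongs to $\cW_x(\psi)$. So by Fatou's lemma we may assume that $\mu(E_j)<c_0$ for large $j$. We keep only the large $j$ with $w_j\ge j^{-2}$, which preserves divergence.

\smallskip\noindent\textbf{Choice of scales.}
For at least $2^{-\ell}b(Q_j,\delta_j)$ elements $q\in\cB(Q_j,\delta_j)$, the points $qx$ lie modulo $1$ in one cube of side $\delta_j$. Apply the pigeonhole principle to the corresponding points $qy$ and take a difference. This gives
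\[
E(1,Q_j,\delta_j,\delta_j')=\R^k,\qquad\delta_j'=C\delta_jw_j^{-1/k},
\]
for a constant $C$. Since $E_j\ne\R^k$, we have $w_j<C^k$. Thus $Q_j\le e^{O(j)}$ and $\delta_j\le\delta_j'\le j^3\delta_j$. By Lemmas~\ref{lem:modes} and~\ref{lem:count}(a), there is $1\le P_j\le Q_j$ with $\delta_j^kb(P_j,\delta_j)\ge w_j/K_j$ such that
\[
C_j=E(P_j,\min(Q_j,K_jP_j),\delta_j,\delta_j')\quad\text{satisfies}\quad\mu(C_j)\ge2c_0.
\]
Put $T_j=\log(P_j/\delta_j)\asymp j$. If $i\le j-3\log j$, then $K_jP_j>P_i$, since otherwise $C_j\subset E_i$. Consequently, for all retained $i<j$,
\begin{equation}\label{eq:order}
j-i\le|T_j-T_i|+O(j^{0.7}).
\end{equation}

Let $J_n=\{j:n^5\le T_j<(n+1)^5\}$ and $\sigma_n=\sum_{j\in J_n}w_j$. After discarding more indices we have $\sigma_n\ll1$ and still $\sum\sigma_n=\infty$. A divergent series diverges along some residue class to every modulus. So we may restrict $n$ to a sequence with gaps tending to infinity, along which $\sigma_n>0$ and $\sum\sigma_n=\infty$.

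Fix such an $n$ and put $B=n^4$. By \eqref{eq:order}, the numbers $\delta_j,\delta_j'$ with $j\in J_n$ agree up to factors $e^{O(B)}$, and so do the numbers $P_j,K_jP_j$. Let $P_-$ and $P_+$ be the least and greatest of the latter. Put
\[
Q_j'=\min(Q_j,P_+),\qquad G_n=\bigcup_{j\in J_n}E(P_-,Q_j',\delta_j,\delta_j).
\]

\smallskip\noindent\textbf{A covering estimate.}
We claim that, if $C'$ is a large constant, every cube $\cI$ of side $\exp(C'B-n^5)$ satisfies
\begin{equation}\label{eq:leb}
\sum_{j\in J_n}w_j\,|C_j^+\cap\cI|\ll|G_n^+\cap3\cI|,
\end{equation}
where $|\cdot|$ is Lebesgue measure.

Consider the integers $q\ge P_-/2$ such that $q\le2Q_j'$ and $\|qx\|\le2\delta_j$ for some $j\in J_n$. For these put $\delta(q)=\max\{\delta_j:j\in J_n,\ q\le2Q_j'\}$, which is non-increasing in $q$. The sup-norm balls with centers $p/q$, $p\in\Z^k$, and radii $2\delta(q)/q$ lie in $G_n^+$. Select a disjoint subfamily greedily, in order of increasing $q$.

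A point of $C_j^+\cap\cI$ is within $2\delta_j'/q$ of a center $p/q$ with $q\le2Q_j'$. The ball at $p/q$ meets a selected ball with center $p'/q'$ and $q'\le q$. So the point is within $(4\delta(q')+2\delta_j')/q'$ of $p'/q'$, we have $\delta_j\le\delta(q')$, and the selected ball lies in $3\cI$. Since $w_j{\delta_j'}^k\ll\delta_j^k$, each selected ball contributes to the left side of \eqref{eq:leb} an amount
\[
\ll{q'}^{-k}\sum_{j\in J_n:\ \delta_j\le\delta(q')}\big(w_j\delta(q')^k+\delta_j^k\big)\ll(\delta(q')/q')^k.
\]
This is a constant times its volume, and \eqref{eq:leb} follows.

\smallskip\noindent\textbf{Transfer to $\mu$.}
Let $m$ precede $n$ in our sequence, and put $t_n=(m^5+n^5)/2$. Then $n^5-t_n=t_n-m^5\succ n^4$. Corollary~\ref{cor:box} applies with $(Q,\delta)=(P_j,\delta_j)$ for any $j\in J_n$, and with $L=T_j-t_n$.

Use its first inequality for each $C_j$, averaged over $z$ in the cube $\cI$ centered at $0$. Then use \eqref{eq:leb} for the cube $y+\cI$. Finally use its second inequality for $G_n^+$, averaged over $z\in3\cI$. We obtain
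\[
X_n:=\sum_{j\in J_n}w_j\PP(C_j\mid\cF_{t_n})\ll\PP(G_n^{++}\mid\cF_{t_n})+\mathcal E_n,
\]
where $\mathcal E_n\ge0$ and $\E\,\mathcal E_n\ll e^{-n^4}$.

We have $0\le X_n\le\sigma_n$ and $\E X_n\ge2c_0\sigma_n$. So each partial sum of $\sum X_n$ is at least $c_0$ times that of $\sum\sigma_n$ with probability at least $c_0$. Hence $\sum\PP(G_n^{++}\mid\cF_{t_n})=\infty$ with probability at least $c_0$.

Let $n'$ follow $n$, and let $A_n$ be the union of the atoms of $\cF_{t_{n'}}$ that meet $G_n^{++}$. Since $t_{n'}-n^5\succ B$, we have $A_n\subset G_n^{+++}\subset\bigcup_{j\in J_n}E_j^{+++}$ for large $n$. By L\'evy's conditional Borel--Cantelli lemma, infinitely many $A_n$ occur with probability at least $c_0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:cantor} and~\ref{thm:types}(a)]
By \eqref{eq:doubling}, $e^{-jk}b(N_j,e^{-j})\gg N_je^{-jd}$. So by Lemma~\ref{lem:series}, the series \eqref{eq:series} diverges whenever $\sum\psi(q)^d$ does. (This implication is \cite[Lemma~4]{RSS}.) Now apply Theorem~\ref{thm:div}.
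\end{proof}

\section{Proofs of convergence results}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Again let $\mu$ be a digit measure. This time put $\delta=e^{1-j}$, $w_j=\delta^kb(N_j,\delta)$ and $E_j=E(1,N_j,\delta,\delta)$. Then $\cW_x(\psi)\subset\limsup E_j$ and $\sum w_j<\infty$. By the Borel--Cantelli Lemma it suffices to show that
\begin{equation}\label{eq:upper}
\mu(E_j)\ll w_j+K^{-c},\qquad K=K_j.
\end{equation}
For large $j$ we have $w_j\le1$, so $N_j\le e^{O(j)}$. If $w_j\le1/K$, then \eqref{eq:upper} follows from Lemma~\ref{lem:count}(a). Otherwise, Lemmas~\ref{lem:modes} and~\ref{lem:count}(a) reduce it to the same bound for a box
\[
E=E(P,Q,\delta,\delta),\qquad Q=\min(N_j,KP)\ge P,\quad\delta^kb(P,\delta)\ge K^{-2}.
\]

Put $\delta'=K^5\delta$ and $\varrho=\delta'/P$. Let $p(y)$ be the proportion of $z\in[-\varrho,\varrho]^k$ with $y+z\in E^+$. Corollary~\ref{cor:box}, with $B=\log K$ and $L=T$, gives
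\[
\mu(E)\le\E\,p(y)+1/K.
\]
Outside probability $K^{-c}$, the conclusion of Lemma~\ref{lem:count}(b) holds for $(P/4,\delta,\delta')$. We show that in this case $p(y)\ll w_j$.

Split $[P/2,2Q]$ into dyadic ranges $[P',2P')$. An element $q\in\cB(2Q,2\delta)$ in such a range contributes $O((\delta/(P'\varrho))^k)$ to $p(y)$, and it contributes nothing unless $\|qy\|\le4P'\varrho$. Let $n$ be the number of elements of the range with this property.

Given $w\in\R^k$, add to each of them the integer supplied by Lemma~\ref{lem:count}(b). We obtain $n$ elements of $\cB(3Q,3\delta)\cap[P'/2,3P']$ with $\|qy-w\|\le6P'\varrho$. Integrating over $w\in[0,1]^k$ gives
\[
n\ll(P'\varrho)^k\,\#\big(\cB(3Q,3\delta)\cap[P'/2,3P']\big).
\]
Summing over the ranges, $p(y)\ll\delta^kb(3Q,3\delta)\ll w_j$. This proves \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}(b)]
Choose $\tau$ with $\tau(x)<\tau<d$. By \cite[Lemma~7]{RSS}, $b(Q,\delta)\le1+4^{\ell+1}Q\delta^\ell$ whenever $Q$ is large and $\delta\ge Q^{-1/\tau}$. Taking $Q=\max(N_j,\lceil e^{j\tau}\rceil)$, we find
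\[
e^{-jk}b(N_j,e^{-j})\ll e^{-jk}+N_je^{-jd}+e^{-j(d-\tau)}.
\]
So by Lemma~\ref{lem:series}, the series \eqref{eq:series} converges whenever $\sum\psi(q)^d$ does. Now apply Theorem~\ref{thm:conv}.
\end{proof}

\begin{thebibliography}{GSSY}
\bibitem[AG]{AG} G. Aggarwal and A. Gorodnik, \emph{Cone upgrade for effective equidistribution and weighted Khintchine--Schmidt theorem on fractals}, arXiv:2609.04953.
\bibitem[BH]{BH} T. B\'enard and W. He, \emph{Multislicing and effective equidistribution for random walks on some homogeneous spaces}, preprint, 2024.
\bibitem[BHZ1]{BHZ1} T. B\'enard, W. He and H. Zhang, \emph{Khintchine dichotomy for self-similar measures}, arXiv:2409.08061.
\bibitem[BHZ2]{BHZ2} T. B\'enard, W. He and H. Zhang, \emph{Khintchine dichotomy and Schmidt estimates for self-similar measures on $\R^d$}, arXiv:2508.09076.
\bibitem[Cas]{Cas} J. W. S. Cassels, \emph{An Introduction to Diophantine Approximation}, Cambridge University Press, 1957.
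\bibitem[Erd]{Erd} P. Erd\H{o}s, \emph{On the smoothness properties of a family of Bernoulli convolutions}, Amer. J. Math. 62 (1940).
\bibitem[GSSY]{GSSY} D. Galicer, S. Saglietti, P. Shmerkin and A. Yavicoli, \emph{$L^q$ dimensions and projections of random measures}, Nonlinearity 29 (2016).
\bibitem[Gal]{Gal} P. X. Gallagher, \emph{Metric simultaneous diophantine approximation II}, Mathematika 12 (1965).
\bibitem[Hoc]{Hoc} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. 180 (2014).
\bibitem[Hua]{Hua} J.-J. Huang, \emph{Extremal affine subspaces and Khintchine--Jarn\'ik type theorems}, arXiv:2208.04255.
\bibitem[Kah]{Kah} J.-P. Kahane, \emph{Sur la distribution de certaines s\'eries al\'eatoires}, M\'em. Soc. Math. France 25 (1971).
\bibitem[KV]{KV} V. A. Kaimanovich and A. M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. 11 (1983).
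\bibitem[KL]{KL} O. Khalil and M. Luethi, \emph{Random walks, spectral gaps, and Khintchine's theorem on fractals}, Invent. Math. 232 (2023).
\bibitem[Kle]{Kle} D. Kleinbock, \emph{An extension of quantitative nondivergence and applications to Diophantine exponents}, Trans. Amer. Math. Soc. 360 (2008).
\bibitem[KLW]{KLW} D. Kleinbock, E. Lindenstrauss and B. Weiss, \emph{On fractal measures and Diophantine approximation}, Selecta Math. 10 (2004).
\bibitem[KM]{KM} D. Kleinbock and G. A. Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. 148 (1998).
\bibitem[Ram]{Ram} F. A. Ram\'irez, \emph{Khintchine types of translated coordinate hyperplanes}, arXiv:1405.7277.
\bibitem[RSS]{RSS} F. A. Ram\'irez, D. S. Simmons and F. S\"uess, \emph{Rational approximation of affine coordinate subspaces of Euclidean space}, arXiv:1510.05012.
\bibitem[Sha]{Sha} L. Shao, \emph{Khintchine dichotomy for images of self-similar measures and almost random walks}, arXiv:2610.13099.
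\bibitem[SW]{SW} D. Simmons and B. Weiss, \emph{Random walks on homogeneous spaces and Diophantine approximation on fractals}, Invent. Math. 216 (2019).
\bibitem[Tao]{Tao} T. Tao, \emph{Sumset and inverse sumset theory for Shannon entropy}, Combin. Probab. Comput. 19 (2010).
\bibitem[Zha]{Zha} H. Zhang, \emph{On effective equidistribution for product-type self-affine measures}, arXiv:2610.22001.
\end{thebibliography}

\end{document}
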